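\documentclass{amsart}

\usepackage[a4paper,margin=1in,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Span}{span}

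\begin{document}

\title[Stabilisers in the isometry group of the Gurarij space]{Every Polish group is a stabiliser in the linear isometry group of the Gurarij space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gurarij space ; universal Polish group ; stabiliser ; centraliser ; Lindenstrauss space}
\subjclass[2020]{46B04 ; 22A05 ; 22F50}

\begin{abstract}
  Let a Polish group act continuously by linear isometries on a separable infinite-dimensional Banach space $E$, some central involution acting as $-1$.
  We show that this is the action of the full stabiliser of a copy of $E$ in the Gurarij space.
  In particular, every Polish group is the point-wise stabiliser of a copy of $E$.
  The same construction shows that the centralisers of pairs of linear isometries of the Gurarij space are exactly the Polish groups with a central involution.

  In contrast, the point-wise stabiliser of a finite-dimensional subspace and the centraliser of a compact subgroup are always universal Polish groups.
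\end{abstract}

\maketitle

\section*{Introduction}

Banach spaces are real, and $\Iso_L(E)$ stands for the group of surjective linear isometries of $E$, with the strong operator topology.
Ben Yaacov \cite{BY} proved that for the Gurarij space $\bG$ this group is universal: it contains a homeomorphic copy of every Polish group.
More precisely, every separable Banach space $E$ admits a \emph{$g$-embedding} in $\bG$, that is, an isometric embedding along which the isometries of $E$ extend by a continuous homomorphism.
This is the linear counterpart of Uspenskij's theorem \cite{Us} on the Urysohn space $\bU$.

Such a theorem produces isometries of $\bG$, but gives no control over the remaining ones.
For the Urysohn space, Melleray \cite{Me06}, answering a question of Gao and Kechris \cite{GK}, showed that every Polish group is the full stabiliser of a closed subset of $\bU$, the subset being built from the group.
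For Banach spaces, Ferenczi and Rosendal \cite{FR} showed that if $\Lambda$ is Polish then $\{\pm 1\} \times \Lambda$ is the full isometry group of a separable space, again built from the group.
Ben Yaacov and Henson \cite{BH} studied when a given space has a generic position in $\bG$.

Here we prescribe the group, the subspace and the action all at once.
The stabiliser of a closed subspace $E \subseteq \bG$ is a Polish group $\Gamma$ which acts continuously on $E$ and has a central involution acting as $-1$.
Our main result, Theorem~\ref{thm:Main}, says that when $E$ is infinite-dimensional there is no other constraint: \emph{every such action, faithful or not, is that of the stabiliser of some isometric copy of $E$ in $\bG$}.
Moreover, each isometry $\alpha \notin \Gamma$ moves this copy almost entirely off itself, in that $E \cap \alpha E$ is finite-dimensional and $E + \alpha E$ is closed.
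Thus every Polish group is the point-wise stabiliser of a copy of, say, $\ell_2$, and every separable infinite-dimensional space has a $g$-embedding along which isometries extend \emph{uniquely}.

The subgroup $\Gamma$ can also be singled out by the group structure of $\Iso_L(\bG)$ alone.
We show that every Polish group with a central involution is the centraliser of two elements, and that every non-compact Polish group has a copy $\Lambda$ whose normaliser is $\pm\Lambda$.
Neither infinite dimension nor non-compactness can be dropped.
Indeed, the point-wise stabiliser of \emph{any} finite-dimensional subspace of $\bG$ is a universal Polish group (Theorem~\ref{thm:Finite}).
So is the centraliser of \emph{any} compact subgroup, because compact groups embed in $\Iso_L(\bG)$ in an essentially unique way (Theorem~\ref{thm:Compact}).
Each of these two statements contains the universality of $\Iso_L(\bG)$ as a special case.

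Rather than adjoining vectors, as in Katětov's method, we adjoin extreme points to the dual ball.
This idea goes back to Poulsen \cite{Po} and to Lazar and Lindenstrauss \cite{LL}.
What is new is a way to make $E$ remember the construction.
Since the unit sphere of $E^*$ accumulates at $0$ in the weak$^*$ topology, extreme functionals of norm one on $E$ can be made to accumulate at a chosen compact set of small functionals vanishing on $E$.
We call these \emph{marks}.
An isometry which preserves $E$ must preserve the marks, and each step of the construction marks enough functionals to make the previous step rigid.

In Section~\ref{sec:Odd} we describe $\Gamma$ as the group of isometries of a space of odd functions which preserve countably many compact sets of functionals.
In Section~\ref{sec:Construction} we construct the marked Gurarij space.
Finite-dimensional subspaces and compact subgroups are treated in Section~\ref{sec:Small}, and the main theorem is proved in Section~\ref{sec:Main}.

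\section{Spaces of odd functions}
\label{sec:Odd}

\begin{conv}
  Throughout, $\Gamma$ is a Polish group with a distinguished central element $z$ of order two.
  A \emph{$\Gamma$-space} is a separable Banach space on which $\Gamma$ acts continuously by linear isometries, $z$ acting as $-1$.

  Dual spaces carry the weak$^*$ topology, and isometries act on them by $\alpha\varphi = \varphi \circ \alpha^{-1}$.
  We write $B_X$ for the closed unit ball of $X$, and $\Ext(X)$ for the set of extreme points of $B_{X^*}$.
  When $X$ is a $\Gamma$-space, a subset of $X^*$ is \emph{admissible} if it is compact, $\Gamma$-invariant (hence symmetric) and contains $0$.
  Such a set is metrisable and $\Gamma$ acts on it continuously.
\end{conv}

\begin{dfn}
  Let $X$ be a separable Banach space, and let $U \subseteq W$ range over finite-dimensional normed spaces.
  We call $X$ a \emph{Gurarij space} if, for all $\varepsilon > 0$, each isometric embedding $U \rightarrow X$ extends to a linear $f\colon W \rightarrow X$ which is \emph{$\varepsilon$-isometric}, meaning that $\bigl| \|fw\| - \|w\| \bigr| \leq \varepsilon \|w\|$.
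  We call $X$ a \emph{Lindenstrauss space} if each operator $U \rightarrow X$ of norm $<c$ extends to an operator $W \rightarrow X$ of norm $<c$.
\end{dfn}

Taking push-outs, one sees that a Gurarij space is a Lindenstrauss space.

\begin{fct}
  \label{fct:Classical}
  \begin{enumerate}
  \item \cite{Lu} Any two Gurarij spaces are linearly isometric.
  \item \cite[Theorem~6.1]{Li} The dual of a Lindenstrauss space $X$ is isometric to an $L_1$ space.
    In particular, distinct members of $\Ext(X)$ are at distance $2$.
  \end{enumerate}
\end{fct}

Let $X$ be a Lindenstrauss space, $\varphi_i,\psi_i \in \Ext(X) \cup \{0\}$ and $0 < s \leq 1/4$.
Looking at the first index where the sequences differ, we get
\begin{gather}
  \label{eq:Decode}
  \sum s^i \varphi_i = \sum s^i \psi_i \quad \Longrightarrow \quad \varphi_i = \psi_i \text{ for all } i.
\end{gather}

Suppose $\Gamma$ acts continuously on a compact metrisable space $T$.
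A map $f$ from $T$ to a vector space is \emph{odd} if $f(zt) = -f(t)$.
The odd continuous real functions form a $\Gamma$-space $C_\sigma(T)$.
It is a Lindenstrauss space, by the case $Z = \varnothing$ of the following standard selection argument.

\begin{lem}
  \label{lem:Selection}
  Let $U \subseteq W$ be finite-dimensional and let $Z \subseteq T$ be closed and $z$-invariant.
  Let $a\colon T \rightarrow U^*$ and $s_0\colon Z \rightarrow W^*$ be odd, continuous and everywhere of norm $<c$, with $s_0(t)\rest_U = a(t)$ on $Z$.
  Then $s_0$ extends to an odd continuous $s\colon T \rightarrow W^*$ such that $\|s(t)\| < c$ and $s(t)\rest_U = a(t)$ for all $t$.
\end{lem}
\begin{proof}
  Writing $W^* = U^* \oplus U^\perp$ and using Tietze's theorem, extend $s_0$ to a continuous lifting $s_1$ of $a$.
  It has norm $<c$ on a neighbourhood of $Z$.
  By the Hahn-Banach Theorem, each $t \notin Z$ has a neighbourhood, disjoint from $Z$, on which $s_1$ plus a suitable constant from $U^\perp$ has norm $<c$.
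  Glue these liftings into $s_2$ by a partition of unity, and let $s(t) = \bigl( s_2(t) - s_2(zt) \bigr)/2$.
\end{proof}

Fix a compatible left-invariant distance $d \leq 1$ on $\Gamma$, and let $M$ be the completion.
Then $\Gamma$ is a closed topological subgroup of $\Iso(M)$.
Let $\cK$ be the space of Katětov functions $\xi\colon M \rightarrow [0,1]$, those satisfying $|\xi(x) - \xi(y)| \leq d(x,y) \leq \xi(x) + \xi(y)$, with point-wise convergence.
It is compact and metrisable, and $\Gamma$ acts on it continuously.
The map $x \mapsto d(x,\cdot)$ identifies $M$ homeomorphically with a subset of $\cK$, which by completeness is $\{\xi : \inf \xi = 0\}$.
No point of $M$ is fixed by $z$, since $d(x,zx) = d(1,z)$.
Nor does $z$ fix any of the Katětov functions
\begin{gather}
  \label{eq:Bump}
  \xi_\varepsilon = \min\bigl( 1, 1 - \varepsilon + d(1,\cdot) \bigr), \qquad 0 < \varepsilon \leq 1/2.
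\end{gather}

\begin{dfn}
  \label{dfn:Envelope}
  For a $\Gamma$-space $E$, let $\Omega = \cK \sqcup (B_{E^*} \times B_{E^*})$ and $\widetilde E = C_\sigma(\Omega)$.
  We identify $e \in E$ with the function equal to $0$ on $\cK$ and to $u(e)$ at $(u,w)$.
\end{dfn}

Thus $\widetilde E$ is an infinite-dimensional Lindenstrauss $\Gamma$-space, containing $E$ equivariantly.
Let $\Omega^\circ$ be the set of points not fixed by $z$.
The evaluation map $\omega \mapsto \delta_\omega$ is a homeomorphism of $\Omega^\circ$ onto $\Ext(\widetilde E)$, and vanishes outside $\Omega^\circ$.
In the next proof, the use of orbit closures of tuples is taken from \cite{GK}.

\begin{lem}
  \label{lem:Coding}
  The map $\Gamma \rightarrow \Iso_L(\widetilde E)$ is a homeomorphic embedding.
  There is a sequence of admissible sets $\{0\} \neq R_m \subseteq \frac12 B_{\widetilde E^*}$ such that its image consists of those $\beta$ for which $\beta R_m = R_m$ for all $m$.
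\end{lem}
\begin{proof}
  The first assertion holds since $\Gamma \subseteq M \subseteq \Omega^\circ$.
  Choose a countable dense $P \subseteq \Omega^\circ$ which contains $1 \in M$ and a dense subset of $M$.
  Consider the following countably many closed invariant relations on $\Omega$:
  \begin{itemize}
  \item the sets $\bigl\{ (\xi,\zeta) \in \cK^2 : \xi + \zeta \geq r \bigr\}$, for rational $r \geq 0$;
  \item the closures of the $\Gamma$-orbits of finite tuples from $P$.
  \end{itemize}
  To each of them, say $\rho \subseteq \Omega^k$, associate the admissible set $\{0\} \cup \bigl\{ \sum_{i=1}^k 4^{-i} \delta_{\omega_i} : \bar\omega \in \rho \bigr\}$.
  Let $(R_m)$ enumerate those which are not $\{0\}$.

  Assume that $\beta$ preserves every $R_m$, and define a homeomorphism $h$ of $\Omega^\circ$ by $\beta \delta_\omega = \delta_{h\omega}$.
  By \eqref{eq:Decode}, both $h$ and $h^{-1}$ preserve the trace of each relation on $\Omega^\circ$.
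  The relations of the first kind show that $h$ preserves $\cK \cap \Omega^\circ$ and the function $\inf(\xi + \zeta)$.
  This function determines $M$ and agrees with $d$ on it, so $h\rest_M \in \Iso(M)$.
  Those of the second kind show that $h\rest_M$ lies in the closure of $\Gamma$, hence in $\Gamma$.
  Composing with a member of $\Gamma$, we may assume that $h\rest_M$ is the identity.
  For $\omega \in P$ there are now $g_j \in \Gamma$ such that $(g_j, g_j \omega) \rightarrow (1,h\omega)$, whence $h\omega = \omega$.
  Therefore $h$ is the identity, and so is $\beta$.
\end{proof}

\section{The marked Gurarij space}
\label{sec:Construction}

A single step of the construction adjoins an extreme point above each functional in $T \setminus A$.

\begin{lem}
  \label{lem:Step}
  Let $X$ be a Lindenstrauss $\Gamma$-space and let $A \subseteq T \subseteq X^*$ be admissible, with $A \subseteq B_{X^*}$.
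  Define
  \begin{gather*}
    X[T,A] = \bigl\{ (x,f) \in X \oplus_\infty C_\sigma(T) : f(t) = t(x) \text{ for all } t \in A \bigr\}, \qquad \delta_t(x,f) = f(t).
  \end{gather*}
  \begin{enumerate}
  \item The space $X[T,A]$ is a Lindenstrauss $\Gamma$-space.
    Its unit ball projects onto $B_X$, so $X^* \subseteq X[T,A]^*$ isometrically.
  \item If $t \in A$ then $\delta_t = t$.
    If $t \in T \setminus A$ then $\delta_t \in \Ext\bigl( X[T,A] \bigr)$, and $\|\delta_t + \varphi\| = 1 + \|\varphi\|$ for all $\varphi \in X^*$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Given an operator $U \rightarrow X[T,A]$ of norm $<c$, extend its first component to $v\colon W \rightarrow X$, of norm $<c$.
  Then extend the second by Lemma~\ref{lem:Selection}, with $s_0(t) = t \circ v$ on $Z = A$.
  Thus $X[T,A]$ is a Lindenstrauss space.

  For $x \in B_X$, Tietze's theorem, followed by taking the odd part, yields $f$ such that $(x,f)$ lies in the unit ball of $X[T,A]$.
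  Given $t \notin A$, we may also require that $f(t) = 1$.
  This proves the assertions concerning norms.

  Finally, for $t \notin A$ choose $f \in C_\sigma(T)$ vanishing on $A$, with $f(t) = 1$ and $|f| < 1$ outside $\{\pm t\}$.
  A functional $\psi$ of norm one is represented by some $\varphi \in X^*$ and a measure $\nu$ on $T$ with $\|\varphi\| + \|\nu\| = 1$.
  If $\psi(0,f) = 1$, then $\varphi = 0$ and $\nu$ is carried by $\{\pm t\}$, so $\psi = \delta_t$.
  Hence $\delta_t$ is extreme.
\end{proof}

\begin{dfn}
  \label{dfn:Construction}
  Let $F$ be an infinite-dimensional Lindenstrauss $\Gamma$-space.
  Let $\Sigma \subseteq B_{F^*}$ be admissible, and let $\Theta, R_0, R_1, \ldots \subseteq \frac12 B_{F^*}$ be admissible and distinct from $\{0\}$.
  Put $\lambda_n = 8^{-n-1}$.
  Starting with $X_0 = F$, $T_0 = \Theta$ and $A_0 = \{0\}$, define
  \begin{itemize}
  \item $X_{n+1} = X_n[T_n,A_n]$, with evaluation functionals $\delta^n_t$ for $t \in T_n$;
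  \item $K_n = \bigl\{ \lambda_n (\delta^n_t - t) : t \in T_n \bigr\} \subseteq X_{n+1}^*$, the set of \emph{marks} of level $n$;
  \item $Q_n = (1 - 2^{-n-1}) B_{X_n^*}$ if $n$ is even, and $Q_n = R_m$ if $n = 2m+1$;
  \item $T_{n+1} = (\Sigma \cup Q_n) + K_n$ and $A_{n+1} = \Sigma \cup Q_n \cup K_n$.
  \end{itemize}
\end{dfn}

By induction and Lemma~\ref{lem:Step}, members of $T_{n+1}$ have norm at most $1 + 3\lambda_n \leq 2$, and
\begin{gather}
  \label{eq:Norms}
  \lambda_n \leq \|k\| \leq 3\lambda_n \quad \text{for } k \in K_n \setminus \{0\}, \qquad\qquad \sup \bigl\{ \|t\| : t \in Q_n + K_n \bigr\} < 1.
\end{gather}
In particular $A_{n+1}$ lies in the unit ball, as required.
Members of $K_n$ vanish on all pairs $(x,x\rest_{T_n})$, so
\begin{gather}
  \label{eq:Direct}
  X_n^* \cap \Span K_n = 0.
\end{gather}
Hence, for $p \in \Sigma \cup Q_n$ and $k \in K_n$, we have $p + k \in A_{n+1}$ if and only if $p = 0$ or $k = 0$.
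It follows inductively that $K_n \neq \{0\}$.

A \emph{thread} is a bounded sequence $y = (y_n)$, where $y_n \in X_n$ is the first component of $y_{n+1}$.
Threads form a Banach space under $\|y\| = \sup \|y_n\|$, and each $\varphi \in X_n^*$ acts on them by $\varphi(y) = \varphi(y_n)$.
Say that $y$ is \emph{harmonic at level $n$} if $y_{n+1} = (y_n, y_n\rest_{T_n})$, or equivalently, if $K_n$ vanishes at $y$.
For $x \in X_n$, let $\iota_n x$ be the thread through $x$ which is harmonic at all levels $\geq n$.
Since $\sum \lambda_n < \infty$, we have
\begin{gather*}
  \|x\| \leq \|\iota_n x\| \leq c_n \|x\|, \qquad \text{where } c_n \searrow 1.
\end{gather*}

\begin{dfn}
  We let $X_\omega$ be the closure of the increasing union $\bigcup \iota_n X_n$.
\end{dfn}

This is a $\Gamma$-space, and $\iota_n y_n \rightarrow y$ for every $y \in X_\omega$.
The map $\iota_0$ is isometric.
Indeed, $T_0 \subseteq B_{F^*}$, and if $y = \iota_0 x$ and $t = p + k \in T_{n+1}$, then $|t(y)| = |p(y)| \leq \|y_n\|$.
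We identify $F$ with $\iota_0 F$, so
\begin{gather}
  \label{eq:Harmonic}
  F = \bigl\{ y \in X_\omega : k(y) = 0 \text{ for all } n \text{ and all } k \in K_n \bigr\}.
\end{gather}

\begin{lem}
  \label{lem:Hereditary}
  Each $X_n^*$ is, isometrically, a weak$^*$-closed subspace of $X_\omega^*$.
  If $\varphi,\psi \in X_\omega^*$ satisfy $\varphi + \psi \in X_n^*$ and $\|\varphi + \psi\| = \|\varphi\| + \|\psi\|$, then $\varphi,\psi \in X_n^*$.
  In particular, $\Ext(X_n) \subseteq \Ext(X_\omega)$.
\end{lem}
\begin{proof}
  Since $y \mapsto y_n$ has the right inverse $\iota_n$, the space $X_n^*$ is the annihilator of $\{y : y_n = 0\}$.
  Let $x \in B_{X_n}$, and let $y \in B_{X_\omega}$ with $y_n = 0$.
  We lift $x = x_n$ successively to $x_m \in X_m$ such that $\|x_m \pm y_m\| \leq 1$.
  Given $x_m$, write $y_{m+1} = (y_m,g)$ and let $x_{m+1} = (x_m,f)$, where $f(t)$ is the point nearest to $t(x_m)$ in the interval $\bigl[ |g(t)| - 1, 1 - |g(t)| \bigr]$.
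  For $t \in A_m$ we have $|t(x_m)| + |g(t)| = \max |t(x_m \pm y_m)| \leq 1$, so $f(t) = t(x_m)$, as needed.

  It follows that $\limsup \|\iota_m x_m\| \leq 1$, so the inclusion $X_n^* \subseteq X_\omega^*$ is isometric.
  Also, $\limsup \|\iota_m x_m + y\| \leq 1$, so for $\varphi$ and $\psi$ as in the statement,
  \begin{gather*}
    (\varphi + \psi)(x) + \varphi(y) = \lim_m \bigl[ \varphi(\iota_m x_m + y) + \psi(\iota_m x_m) \bigr] \leq \|\varphi\| + \|\psi\| = \|\varphi + \psi\|.
  \end{gather*}
  The supremum over $x$ gives $\varphi(y) \leq 0$.
  As this holds for $-y$ as well, $\varphi \in X_n^*$.
\end{proof}

\begin{lem}
  \label{lem:Gurarij}
  The space $X_\omega$ is a Gurarij space.
\end{lem}
\begin{proof}
  Let $U \subseteq W$ be finite-dimensional, with $U \subseteq X_\omega$, and let $\eta > 0$.
  Fix a projection $\pi\colon W \rightarrow U$, and finitely many $\psi_i \in W^*$ of norm $<1$ such that $\max |\psi_i(w)| \geq (1-\eta)\|w\|$ for all $w$.
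  Take $n$ even and large, with $c_n < 1 + \eta$, and write $u' = \iota_n u_n$ for $u \in U$.
  As $n$ grows, $u' \rightarrow u$ and $\|u_n\| \rightarrow \|u\|$ uniformly on $B_U$.
  By the Hahn-Banach Theorem we may therefore find $q_i \in X_n^*$, of norm $< 1 - 2^{-n-1}$, such that $q_i(u_n) = \psi_i(u)$ on $U$.
  Since $X_n$ is infinite-dimensional, the points $\pm q_i$ can be taken to be all distinct.
  Pick $k \in K_n \setminus \{0\}$ and let $t_i = q_i + k$.
  Then the $\pm t_i$ are distinct points of $T_{n+1} \setminus A_{n+1}$, and $t_i(u') = \psi_i(u)$.

  Extend $u \mapsto u'_{n+1}$ to an operator $v\colon W \rightarrow X_{n+1}$ of norm $<1+\eta$.
  Apply Lemma~\ref{lem:Selection} on $T_{n+1}$ with $c = 1 + \eta$ and $a(t)(u) = t(u')$, prescribing $s(t) = t \circ v$ on $A_{n+1}$ and $s(\pm t_i) = \pm \psi_i$.
  The operator
  \begin{gather*}
    f\colon W \rightarrow X_\omega, \qquad fw = \iota_{n+2} \bigl( vw, s(\cdot)(w) \bigr),
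  \end{gather*}
  satisfies $(1-\eta)\|w\| \leq \|fw\| \leq (1+\eta)^2 \|w\|$, and $fu = u'$ on $U$.
  Then $w \mapsto fw + \pi w - (\pi w)'$ is the identity on $U$, and is $\varepsilon$-isometric once $\eta$ is small and $n$ is large.
\end{proof}

The purpose of the construction is that we can locate the extreme functionals which have norm one on $F$.

\begin{lem}
  \label{lem:Boundary}
  The set
  \begin{gather*}
    D = \overline{\Ext(F)} \cup \bigl\{ \delta^{n+1}_t : n \geq 0, \ t \in \Sigma + K_n \bigr\} \subseteq B_{X_\omega^*}
  \end{gather*}
  is compact.
  If $\varphi_i \in B_{X_\omega^*}$ converge to $\varphi \in \Ext(X_\omega)$ and $\|\varphi_i\rest_F\| \rightarrow 1$, then $\varphi \in D$.
\end{lem}
\begin{proof}
  Let $y \in \iota_m X_m$.
  For $n \geq m$, $p \in \Sigma$ and $k \in K_n$ we have $\delta^{n+1}_{p+k}(y) = p(y)$.
  Thus a sequence in $D$ whose levels tend to infinity can only accumulate in $\Sigma$.
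  Since $\Sigma \subseteq D$ (take $k = 0$) and each level is compact, $D$ is compact.

  With $y$ as above, let $r = \max_{\psi \in D} |\psi(y)|$.
  Let $\rho < 1$ bound the norm on $T_0$ and on $Q_n + K_n$ for $n < m$, and let $L = \|y\|/(1-\rho)$.
  Given $x \in B_F$, we show by induction on $n$ that $y' = y + Lx$ satisfies $\|y'_n\| \leq L + r$.
  For $n = 0$ this holds since $\Ext(F) \subseteq D$.
  For the induction step we must bound $|\delta^n_t(y')|$ for $t \in T_n$.
  If $\delta^n_t \in D$, this is immediate.
  Otherwise $\|t\| < 1$, and there are two cases.
  If $n \geq m$, then $|\delta^n_t(y')| = |t(y')| \leq \|y'_n\|$.
  If $n < m$, then $|\delta^n_t(y')| \leq \|y\| + L|t(x)| \leq \|y\| + L\rho = L$.

  Consequently $\varphi_i(y) + L \|\varphi_i\rest_F\| \leq L + r$, and in the limit $\varphi(y) \leq r$.
  Such $y$ are dense and $D$ is symmetric, so $\varphi$ lies in the closed convex hull of $D$.
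  Being extreme, it lies in $D$, by Milman's converse to the Krein-Milman Theorem.
\end{proof}

\section{Finite-dimensional subspaces and compact subgroups}
\label{sec:Small}

Both results of this section rest on approximate back-and-forth arguments, modelled on the proofs of uniqueness of $\bG$ in \cite{KS,BH}.
The first says that the position of a finite-dimensional space in a Gurarij space is unaffected by changes which its norming functionals do not see.

\begin{lem}
  \label{lem:Absorption}
  Let $E \neq 0$ be a finite-dimensional subspace of a Banach space $Z$.
  For $0 \leq \theta < 1$ let
  \begin{gather*}
    S_\theta = \bigl\{ \varphi \in B_{Z^*} : \|\varphi\rest_E\| \geq 1 - \theta \bigr\}, \qquad p_\theta(x) = \max_{\varphi \in S_\theta} |\varphi(x)|.
  \end{gather*}
  Let $X,Y \subseteq Z$ be Gurarij spaces which contain $E$ and have the same closure for the semi-norm $p_0$.
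  Then some linear isometry of $X$ onto $Y$ fixes $E$ point-wise.
\end{lem}
\begin{proof}
  Since $\dim E < \infty$, the sets $S_\theta$ are compact, so $p_\theta(x) \rightarrow p_0(x)$ as $\theta \rightarrow 0$.
  Say that $\bar x \in X^n$ and $\bar y \in Y^n$ are \emph{$\varepsilon$-matched} if $p_0(x_i - y_i) \leq \varepsilon$ for all $i$, and
  \begin{gather}
    \label{eq:Matched}
    \left| \bigl\| e + \sum s_i x_i \bigr\| - \bigl\| e + \sum s_i y_i \bigr\| \right| \leq \varepsilon \sum |s_i| \qquad \text{for all } e \in E, \ \bar s \in \bR^n.
  \end{gather}
  We claim that in this case, for every $x_{n+1} \in X$, the tuple $(\bar x,x_{n+1})$ is $\varepsilon/2$-matched with some $\bar y' \in Y^{n+1}$ such that $\|y'_i - y_i\| \leq 4\varepsilon$ for $i \leq n$.

  Let $\eta = \varepsilon/8$.
  Choose $\bar v \in Y^{n+1}$ and $\theta > 0$ such that $p_\theta(x_i - v_i) \leq \eta$ for $i \leq n+1$ and $p_\theta(x_i - y_i) \leq 2\varepsilon$ for $i \leq n$.
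  Let $\Pi$ consist of all pairs $(\varphi,\psi)$ in $B_{Z^*}$ such that
  \begin{gather*}
    \varphi\rest_E = \psi\rest_E, \qquad |\varphi(x_i) - \psi(y_i)| \leq 2\varepsilon \ \text{ for } i \leq n, \qquad \varphi = \psi \ \text{ if } \varphi \in S_\theta.
  \end{gather*}
  Both projections $\Pi \rightarrow B_{Z^*}$ are onto.
  Over $S_\theta$, use the diagonal.
  Elsewhere, compare support functions: by \eqref{eq:Matched}, each of the compact convex sets $\bigl\{ (\varphi\rest_E, \varphi(\bar x)) : \varphi \in B_{Z^*} \bigr\}$ and $\bigl\{ (\psi\rest_E, \psi(\bar y)) : \psi \in B_{Z^*} \bigr\}$ lies in the sum of the other with $\{0\} \times [-\varepsilon,\varepsilon]^n$.

  Let $U = \Span(E,\bar y,\bar v)$.
  Adjoin to it new vectors $w_1,\ldots,w_{n+1}$, with the semi-norm
  \begin{gather*}
    \bigl\| u + \sum s_i w_i \bigr\| = \sup_{(\varphi,\psi) \in \Pi} \bigl| \psi(u) + \sum s_i \varphi(x_i) \bigr|.
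  \end{gather*}
  This extends the norm of $U$.
  We also have $\|e + \sum s_i w_i\| = \|e + \sum s_i x_i\|$ for $e \in E$, and $\|w_i - y_i\| \leq 2\varepsilon$ for $i \leq n$.
  Let $C \geq 1$ bound all $\|x_i\|$ and $\|v_i\|$, and let $L = 2C/\theta$.
  Distinguishing whether $\varphi \in S_\theta$ or not, we get $\|w_i - v_i + Le\| \leq L + \eta$ for all $e \in B_E$.

  Put $\theta' = \min(\theta,\eta/L)$, and choose $0 < \gamma < 1$ with $\gamma(L + \eta) \leq \eta$ and $\gamma(4C/\theta' + C) \leq 4\eta$.
  After dividing by the kernel of the semi-norm, extend the inclusion $U \subseteq Y$ to a $\gamma$-isometric map, and let $y'_i$ be the image of $w_i$.
  Then $\|y'_i - y_i\| \leq 4\varepsilon$ for $i \leq n$.
  Moreover, $\|y'_i - v_i + Le\| \leq L + 2\eta$ for all $e \in B_E$, so
  \begin{gather*}
    |\varphi(y'_i - v_i)| \leq 2\eta + L\bigl( 1 - \|\varphi\rest_E\| \bigr) \qquad \text{for all } \varphi \in B_{Z^*}.
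  \end{gather*}
  Hence $p_{\theta'}(x_i - y'_i) \leq 4\eta = \varepsilon/2$.
  It remains to compare $\|e + x\|$ and $\|e + y\|$, where $x = \sum s_i x_i$, $y = \sum s_i y'_i$ and $\sum |s_i| = 1$.
  Both $x$ and $y$ have norm at most $2C$.
  If $\|e\| \geq 4C/\theta'$, then any functional norming $e + x$ or $e + y$ lies in $S_{\theta'}$, so the two norms differ by at most $4\eta$.
  Otherwise they differ by at most $\gamma \|e + x\| \leq 4\eta$.
  The claim follows.

  Starting with empty tuples, apply the claim alternately to $X$ and to $Y$, adjoining each member of a countable dense subset of either space infinitely often.
  A vector adjoined to $\varepsilon$-matched tuples subsequently moves by at most $8\varepsilon$.
  The coordinates thus converge to dense sequences in $X$ and in $Y$ which satisfy \eqref{eq:Matched} with $\varepsilon = 0$, and these define the isometry.
\end{proof}

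\begin{thm}
  \label{thm:Finite}
  Let $E \subseteq \bG$ be finite-dimensional.
  Then the point-wise stabiliser of $E$ in $\Iso_L(\bG)$ is a universal Polish group.
  Moreover, every separable Banach space $V$ has a $g$-embedding in $\bG$ for which the extensions of the members of $\Iso_L(V)$ fix $E$ point-wise.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:Coding}, every Polish group embeds in some $\Iso_L(V)$, so it is enough to prove the second assertion.
  We may assume that $E \neq 0$.
  Let $\Gamma = \Iso_L(V) \times \{1,z\}$, with the first factor acting trivially on $\bG$.
  Let $F = \bG \oplus_\infty C_\sigma(B_{V^*})$, which contains $V$ equivariantly.
  Construct $X_\omega$ with $\Sigma = \{0\}$ and $\Theta = R_m = \frac12 B_{F^*}$, so that $D \subseteq F^* \cup \bigcup K_n$.
  Let $\pi\colon X_\omega \rightarrow \bG$ send $y$ to the first component of $y_0$.

  Let $e \in E$ be a unit vector, and let $\varphi \in \Ext(X_\omega)$ satisfy $\varphi(e) = 1$.
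  By Lemma~\ref{lem:Boundary} and \eqref{eq:Harmonic}, $\varphi \in F^*$.
  Having norm one on $\bG$, it vanishes on the other summand of $F$, so $\varphi = \varphi \circ \pi$.
  By the Krein-Milman Theorem, the same holds for every $\varphi \in B_{X_\omega^*}$ such that $\varphi(e) = 1$.
  Therefore $p_0(y - \pi y) = 0$ for all $y \in X_\omega$.
  Lemma~\ref{lem:Absorption} now provides an isometry of $X_\omega$ onto $\bG$ fixing $E$, along which we transport $V$ and the action of $\Iso_L(V)$.
\end{proof}

\begin{thm}
  \label{thm:Compact}
  If $\Gamma$ is compact, then any two continuous injective homomorphisms $\Gamma \rightarrow \Iso_L(\bG)$ sending $z$ to $-1$ are conjugate.
  Consequently, the centraliser of any compact subgroup of $\Iso_L(\bG)$ is a universal Polish group.
\end{thm}
\begin{proof}
  Let $X$ be a Gurarij $\Gamma$-space on which $\Gamma$ acts faithfully.
  We first recall why $\Ext(X)$ is dense in $B_{X^*}$.
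  Given $\psi \in B_{X^*}$ and a finite-dimensional $U \subseteq X$, equip $U \oplus \bR$ with the norm $\max\bigl( \|u\|, |\psi(u) + r| \bigr)$.
  Extend the inclusion of $U$ to an $\eta$-isometric map, and let $\varphi \in \Ext(X)$ norm the image of $(0,1)$.
  For $\|u\| \leq 1/2$ we get $\varphi(u) \leq (1+\eta)\bigl( 1 + \psi(u) \bigr) - (1 - \eta) \leq \psi(u) + 3\eta$, as desired.

  If $(\varphi_i)_{i \geq 0}$ is any dense sequence in $\Ext(X)$, then by \eqref{eq:Decode} the functional $(1-s) \sum s^i \varphi_i$ has trivial stabiliser, and it tends to $\varphi_0$ as $s \rightarrow 0$.
  Thus both the extreme points and the points with trivial stabiliser form dense $G_\delta$ subsets of $B_{X^*}$, and their intersection is dense.

  We claim that if $U \subseteq W$ are finite-dimensional $\Gamma$-spaces, with $U \subseteq X$ equivariantly, then the inclusion extends to an equivariant $\varepsilon$-isometric map $W \rightarrow X$.
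  Choose finitely many $\psi_i \in W^*$ of norm $<1$ such that $\max |\psi_i(w)| > 1 - \varepsilon/2$ for unit vectors $w$.
  The orbit of an extreme point is closed and nowhere dense in $B_{X^*}$.
  Perturbing the $\psi_i$, we may therefore assume that $\psi_i\rest_U = \varphi_i\rest_U$, where the $\varphi_i \in \Ext(X)$ have trivial stabilisers and distinct orbits.
  Let $Z = \bigcup \Gamma \varphi_i$.
  By Lemma~\ref{lem:Selection}, the map $g\varphi_i \mapsto g\psi_i$ extends to an odd continuous $s\colon B_{X^*} \rightarrow W^*$ of norm $< 1 + \varepsilon$, with $s(\varphi)\rest_U = \varphi\rest_U$.
  View $s$ as an operator $v\colon W \rightarrow C_\sigma(B_{X^*})$ extending the inclusions $U \subseteq X \subseteq C_\sigma(B_{X^*})$.

  Let $U \subseteq U_1 \subseteq U_2 \subseteq \cdots$ be finite-dimensional, with dense union in $X$.
  Let $\pi_j\colon U_j + vW \rightarrow X$ extend the identity of $U_j$, with $\|\pi_j\| \leq 1 + 1/j$.
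  Then $\varphi \circ \pi_j v \rightarrow s(\varphi)$ uniformly for $\varphi \in Z$.
  Indeed, suppose that $\chi_j \in Z$ and $\chi_j \rightarrow \varphi$, possibly along a subsequence.
  Any point-wise cluster point of $\chi_j \circ \pi_j$ is a functional of norm at most one on a space of odd functions, and so is represented by a probability measure on $B_{X^*}$.
  The barycentre of this measure is the extreme point $\varphi$, so it is the Dirac measure at $\varphi$.
  Hence $\chi_j \circ \pi_j v \rightarrow s(\varphi) = \lim s(\chi_j)$, which proves uniform convergence.
  For large $j$, the Haar average $f = \int g \pi_j v g^{-1} \, dg$ therefore satisfies $\|f\| \leq 1 + \varepsilon$ and $\|\varphi_i \circ f - \psi_i\| \leq \varepsilon/2$.
  It is equivariant and is the identity on $U$, so the claim holds.

  Now let $Y$ be a second faithful Gurarij $\Gamma$-space.
  Let $U \subseteq X$ and $W \subseteq Y$ be invariant and finite-dimensional, and let $f\colon U \rightarrow W$ be equivariant and $\varepsilon$-isometric, with $0 < \varepsilon < 1$.
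  The invariant norm
  \begin{gather*}
    \|(u,w)\| = \inf_{a \in U} \bigl( \|u - a\| + \|w + fa\| + \varepsilon \|a\| \bigr)
  \end{gather*}
  on $U \oplus W$ extends both given norms, and $\|(u,-fu)\| \leq \varepsilon \|u\|$.
  By the claim there is an equivariant $\varepsilon/2$-isometric $f'\colon W \rightarrow X$ such that $\|f'fu - u\| \leq 2\varepsilon\|u\|$.
  Iterate this, exchanging the roles of $X$ and $Y$.
  By the Peter-Weyl Theorem the domains can be chosen increasing, with dense union on either side.
  The maps then converge point-wise to mutually inverse equivariant isometries, proving the first assertion.

  For the second, we may enlarge the compact subgroup, call it $H$, so that it contains $-1$.
  Given a Polish group $\Lambda$, Lemmas \ref{lem:Coding} and~\ref{lem:Gurarij} embed $H \times \Lambda$ homeomorphically in $\Iso_L(\bG)$, sending $(-1,1)$ to $-1$.
  After conjugation, this embedding is the inclusion on $H$.
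\end{proof}

\section{Main Theorem}
\label{sec:Main}

Infinite dimension enters through the following two classical results, the first due to Krein, Krasnoselskii and Milman, the second to Kato.

\begin{fct}[{\cite[Lemma~2.c.8 and Proposition~2.c.4]{LT}}]
  \label{fct:Infinite}
  \leavevmode
  \begin{enumerate}
  \item If $U$ and $V$ are subspaces of a Banach space, $U$ is finite-dimensional and $\dim U < \dim V$, then $V$ contains a unit vector at distance one from $U$.
  \item If a bounded operator between Banach spaces has infinite-dimensional kernel or non-closed range, then for every $\varepsilon > 0$ it has norm at most $\varepsilon$ on some infinite-dimensional subspace.
  \end{enumerate}
\end{fct}

Let $E$ be a $\Gamma$-space.
From now on we apply Definition~\ref{dfn:Construction} to $F = \widetilde E$, with the sets $R_m$ of Lemma~\ref{lem:Coding} and with
\begin{gather*}
  \Sigma = \{\delta_\omega : \omega \in \Omega\} = \Ext(F) \cup \{0\}.
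\end{gather*}
The set $\Theta$ remains arbitrary for the moment.
Then $E \subseteq F \subseteq X_\omega$, and by Lemma~\ref{lem:Coding} we may identify $\Gamma$ with a topological subgroup of $\Iso_L(X_\omega)$.

\begin{prp}
  \label{prp:Rigidity}
  Let $\alpha \in \Iso_L(X_\omega)$.
  Assume that for every $\varepsilon > 0$ we have $d(\alpha e,F) \leq \varepsilon\|e\|$ on some infinite-dimensional subspace of $E$, and that the same is true of $\alpha^{-1}$.
  Then $\alpha \in \Gamma$.
\end{prp}
\begin{proof}
  We first show that $\alpha$ preserves the marks.
  Let $(E_i)$ be an increasing sequence of finite-dimensional spaces with dense union in $E$.
  By Fact~\ref{fct:Infinite} there are unit vectors $e_i \in E$ with $d(e_i,E_i) = 1$ and $d(\alpha e_i,F) \rightarrow 0$.
  Choose $u_i \in B_{E^*}$ vanishing on $E_i$ such that $u_i(e_i) = 1$.
  Then $u_i \rightarrow 0$.

  Fix $k \in K_n \setminus \{0\}$, and for $u,w \in B_{E^*}$ let
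  \begin{gather*}
    \varphi_{u,w} = \delta^{n+1}_t, \qquad \text{where } t = \delta_{(u,w)} + k \in \Sigma + K_n.
  \end{gather*}
  This functional depends continuously on $(u,w)$ and restricts to $u$ on $E$.
  We have $\varphi_{0,0} = k$, while for $w \neq 0$ we have $\varphi_{0,w} \in \Ext(X_\omega)$, by Lemmas \ref{lem:Step} and~\ref{lem:Hereditary}.
  Since $(\alpha\varphi_{u_i,w})(\alpha e_i) = 1$, the norm of $\alpha\varphi_{u_i,w}$ on $F$ tends to one.
  Lemma~\ref{lem:Boundary} yields $\alpha\varphi_{0,w} \in D$ for $w \neq 0$, and letting $w \rightarrow 0$ we obtain $\alpha k \in D$.
  A member of $D$ either has norm one or belongs to some $K_m$.
  The intervals $[\lambda_m,3\lambda_m]$ are disjoint and lie in $(0,1)$, so $\alpha k \in K_n$ by \eqref{eq:Norms}.
  The same applies to $\alpha^{-1}$, whence $\alpha K_n = K_n$ for all $n$.

  Recall that $\|\delta^n_t - t\| = 1 + \|t\|$ for $t \in T_n \setminus A_n$.
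  For each such $t$ there is therefore $t' \in T_n \setminus A_n$ satisfying
  \begin{gather}
    \label{eq:Marks}
    \alpha \delta^n_t - \delta^n_{t'} = \alpha t - t', \qquad \|t'\| = \|t\|.
  \end{gather}
  By Fact~\ref{fct:Classical}, the left hand side has norm $0$ or $2$.
  In particular, if $\|t\| < 1$ then $\alpha t = t'$.

  Next we show that $\alpha Q_n = Q_n$.
  Let $q \in Q_n \setminus \{0\}$ and $K' = K_n \setminus \{0\}$.
  By the last observation, $\alpha(q + K') = \alpha q + K'$ consists of points of $T_{n+1} \setminus A_{n+1}$ of norm $<1$.
  Members of $\Ext(F) + K_n$ already have norm one on $F$, so $\alpha q + K' \subseteq Q_n + K'$.
  Write $\alpha q = p + v$, with $p \in Q_n$ and $v \in \Span K_n$.
  By \eqref{eq:Direct} we have $v + K' \subseteq K'$.
  As $K'$ is bounded and non-empty, $v = 0$.
  Thus $\alpha Q_n \subseteq Q_n$, and by symmetry equality holds.

  Since $Q_0 = \frac12 B_{F^*}$, the action of $\alpha$ restricts to a weak$^*$-continuous surjective isometry of $F^*$, which is induced by a member of $\Iso_L(F)$.
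  This preserves each $R_m = Q_{2m+1}$, and so comes from $\Gamma$ by Lemma~\ref{lem:Coding}.
  Composing $\alpha$ with a member of $\Gamma$, we may assume that it fixes $X_0^* = F^*$ point-wise, while still preserving every $K_n$.

  Assume that $\alpha$ fixes $X_n^*$ point-wise, and let $t$ and $t'$ be as in \eqref{eq:Marks}.
  Then $\alpha \delta^n_t - \delta^n_{t'} = t - t' \in X_n^*$.
  If this had norm $2$, Lemma~\ref{lem:Hereditary} would give $\delta^n_{t'} \in X_n^*$, contradicting Lemma~\ref{lem:Step}.
  Hence $t' = t$ and $\alpha \delta^n_t = \delta^n_t$.
  Together with $X_n^*$, these functionals span a weak$^*$-dense subspace of $X_{n+1}^*$, so $\alpha$ fixes $X_{n+1}^*$ point-wise.
  By induction it fixes $\bigcup X_n^*$, which separates the points of $X_\omega$, and $\alpha$ is the identity.
\end{proof}

We use the remaining freedom to avoid creating fixed vectors.
For the Urysohn space, isometries were extended without new fixed points in \cite{Me07}.

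\begin{lem}
  \label{lem:Fixed}
  Let $H \leq \Gamma$ be closed, normal and non-compact.
  Then $\Theta$ can be chosen so that every $H$-fixed vector of $X_\omega$ lies in $F$.
\end{lem}
\begin{proof}
  Call a functional \emph{transient} if $0$ lies in the closure of its $H$-orbit.
  A Polish group which is totally bounded for a compatible left-invariant distance is compact.
  So for some $0 < \varepsilon \leq 1/2$ there is a $2\varepsilon$-separated sequence $(h_i)$ in $H$.
  With $\xi_\varepsilon$ as in \eqref{eq:Bump}, the functions $h_i \xi_\varepsilon$ converge point-wise to the constant $1$, which is fixed by $z$.
  Therefore $\theta = \frac12 \delta_{\xi_\varepsilon} \in F^*$ is transient and non-zero.
  Let $\Theta = \overline{\Gamma\theta}$.
  Since $H$ is normal, all of $\Gamma\theta$ is transient, so transient points are dense in $T_0$, and hence in $K_0$.

  Let $k \in K_n$ be transient and $p \in \Sigma \cup Q_n$.
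  By compactness, the closure of the $H$-orbit of $t = p + k$ meets $\Sigma \cup Q_n \subseteq A_{n+1}$, so $\delta^{n+1}_t - t$ is transient.
  By induction, transient points are dense in every $K_n$.
  Transient functionals vanish on $H$-fixed vectors, and we conclude by \eqref{eq:Harmonic}.
\end{proof}

\begin{thm}
  \label{thm:Main}
  Let $\Gamma$ be a Polish group with a central involution $z$.
  Let $\Gamma$ act continuously by linear isometries on a separable Banach space $E$, with $z$ acting as $-1$.
  Then there are a linear isometric embedding $E \subseteq \bG$ and an embedding of topological groups $\Gamma \subseteq \Iso_L(\bG)$, extending the action on $E$ and sending $z$ to $-1$, such that for every $\alpha \in \Iso_L(\bG) \setminus \Gamma$,
  \begin{gather*}
    E \cap \alpha E \text{ is finite-dimensional} \qquad \text{and} \qquad E + \alpha E \text{ is closed}.
  \end{gather*}
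  In particular, if $E$ is infinite-dimensional, then $\Gamma = \{\alpha \in \Iso_L(\bG) : \alpha E = E\}$.

  Moreover, given a closed non-compact normal subgroup $H \leq \Gamma$ with $z \notin H$, the embeddings can be chosen so that $\Gamma$ is also the normaliser of $H$ in $\Iso_L(\bG)$.
\end{thm}
\begin{proof}
  If $H$ is given, Definition~\ref{dfn:Envelope}, applied to $\Gamma/H$, provides an infinite-dimensional $\Gamma$-space $V$ on which $H$ acts trivially.
  Otherwise let $V = 0$.
  Carry out the construction of this section for $E \oplus_\infty V$, with $\Theta$ as in Lemma~\ref{lem:Fixed} in the first case and $\Theta = \frac12 B_{F^*}$ in the second.
  By Lemma~\ref{lem:Gurarij} and Fact~\ref{fct:Classical}, we may identify $X_\omega$ with $\bG$.

  Suppose that $E \cap \alpha E$ is infinite-dimensional or that $E + \alpha E$ is not closed.
  Then each of the operators $E \rightarrow \bG/E$ induced by $\alpha$ and by $\alpha^{-1}$ has infinite-dimensional kernel or non-closed range.
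  By Fact~\ref{fct:Infinite} and Proposition~\ref{prp:Rigidity}, $\alpha \in \Gamma$.

  If $\alpha$ normalises $H$, then $\alpha V$ and $\alpha^{-1} V$ consist of $H$-fixed vectors, and so lie in $F$.
  Again $\alpha \in \Gamma$ by Proposition~\ref{prp:Rigidity}.
\end{proof}

\begin{cor}
  For a separable Banach space $E$, the following are equivalent.
  \begin{enumerate}
  \item The space $E$ is infinite-dimensional.
  \item Every Polish group is topologically isomorphic to the point-wise stabiliser in $\Iso_L(\bG)$ of some isometric copy of $E$.
  \item There is an isometric copy $E \subseteq \bG$ such that each member of $\Iso_L(E)$ has exactly one extension in $\Iso_L(\bG)$, and this extension depends on it continuously.
  \end{enumerate}
\end{cor}
\begin{proof}
  Assume (i).
  For (ii), apply Theorem~\ref{thm:Main} to $\Gamma = \Lambda \times \{1,z\}$, where the given group $\Lambda$ acts trivially on $E$.
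  For (iii), apply it to $\Gamma = \Iso_L(E)$.
  If (i) fails, then (ii) and (iii) fail by Theorem~\ref{thm:Finite}.
\end{proof}

\begin{cor}
  Let $\Lambda$ be a Polish group, and consider the embeddings of topological groups $\Lambda \subseteq \Iso_L(\bG)$ whose image omits $-1$.
  Then $\Lambda$ is non-compact if and only if, for one of them, the normaliser of $\Lambda$ is $\pm\Lambda$.
\end{cor}
\begin{proof}
  If $\Lambda$ is not compact, apply Theorem~\ref{thm:Main} to $\Gamma = \Lambda \times \{1,z\}$ and $H = \Lambda$.
  If it is compact, then its normaliser is not, by Theorem~\ref{thm:Compact}.
\end{proof}

\begin{cor}
  A topological group $\Gamma$ is isomorphic to the centraliser of a pair of elements of $\Iso_L(\bG)$ if and only if it is Polish and has a central involution.
  In this case, $\Gamma \times \bZ$ is isomorphic to the centraliser of a single element.
\end{cor}
\begin{proof}
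  A centraliser is closed and contains $-1$.
  Conversely, let $H$ be the discrete free group on one or two generators, and apply Theorem~\ref{thm:Main} to $H \leq \Gamma \times H$.
  The centraliser of the generators lies in the normaliser $\Gamma \times H$, and so is the product of $\Gamma$ with the centre of $H$.
\end{proof}

Pairs cannot be replaced with single elements in the first assertion, since the centraliser of a single element is never $\{\pm 1\}$.
We do not know whether the hypothesis $z \notin H$ is needed in the last part of Theorem~\ref{thm:Main}.

\end{document}
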